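# Gravity's Rainbow and Hořava-Lifshitz gravity: the correspondence for arbitrary metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether the correspondence between Gravity's Rainbow and Hořava-Lifshitz gravity, known for isotropic and static spherically symmetric geometries, holds for arbitrary metrics. The Hamiltonian constraints can be matched without any symmetry, in exactly one way, and we classify the couplings for which this is possible on all metrics. The match does not extend to the Wheeler-De Witt operators or to the solutions. In particular, there are Hořava-Lifshitz universes of arbitrarily small spatial curvature which no smooth rainbow functions turn into an Einstein space. We also extend the correspondence to time-dependent spherically symmetric geometries, and we show that it holds for linear perturbations of de Sitter space if and only if the graviton dispersion relation is relativistic.

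## 1 Introduction

Perturbative General Relativity (GR) is not renormalizable, and the covariant higher-derivative terms that repair this introduce ghosts [1]. Two well-known proposals modify Lorentz invariance in the ultraviolet instead. Hořava-Lifshitz (HL) gravity selects a foliation and adds higher spatial derivatives to the action [2–4]. Gravity's Rainbow (GRw) keeps the Einstein equations, but imposes them on a metric whose temporal and spatial parts are rescaled by two energy-dependent functions [5]. Geometrically this is a disformal transformation [6].

Garattini and Saridakis [7] connected the two proposals (see also [8]). They tied the energy to the spatial curvature and matched the Wheeler-De Witt (WDW) equations, in the form of Hamiltonian constraints, for Friedmann-Lemaître-Robertson-Walker (FLRW) metrics. They did the same for static spherically symmetric metrics, after discarding the derivatives of the rainbow functions. They left two problems open: to prove or disprove the correspondence for arbitrary metrics, and to examine it for perturbations.

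To our knowledge neither problem has been settled, although related results exist. For linear modes, a modified dispersion relation can be traded for a wavenumber-dependent time variable [9], and a tensor sound speed can be removed by rescaling the lapse and the scale factor [10]. Transformations that depend on the lapse cannot connect certain classes of spatially covariant theories [11]. More recently, it was observed that time-dependent rainbow functions can be absorbed in a reparametrization of the McVittie geometry [12], and that curvature-dependent conformal rules are generically not local changes of variables [13].

In the present work we address both problems, keeping all derivatives of the rainbow functions. We find the unique way of matching the constraints for arbitrary metrics. We then show that no choice of rainbow functions matches the dynamics, so that the general correspondence is false. The obstruction comes from the evolution of the conformal three-geometry, which rainbow functions cannot change and which is trivial in both examples of [7].

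The plan is as follows. Sections 2 and 3 set up the two theories. In Section 4 we compare their constraints, in Section 5 their WDW operators, and in Section 6 their solutions. Section 7 treats spherical symmetry and Section 8 perturbations. Section 9 contains our conclusions. We set $\hbar=c=1$.

## 2 Hořava-Lifshitz gravity

We write the metric as
$$ds^2=-N^2dt^2+\gamma_{ij}(dx^i+N^idt)(dx^j+N^jdt),\tag{2.1}$$
with extrinsic curvature $K_{ij}=(-\dot\gamma_{ij}+2\nabla_{(i}N_{j)})/2N$. The action is
$$S=\frac1{2\kappa}\int dt\,d^3x\,N\sqrt\gamma\,\left(K_{ij}K^{ij}-\lambda K^2-V\right),\tag{2.2}$$
and the potential is that of [3, 7], with the powers of $\kappa$ absorbed in the couplings:
$$\begin{aligned}V={}&2\Lambda-R+c_2R^2+c_3R_{ij}R^{ij}+c_4R^3+c_5RR_{ij}R^{ij}\\&+c_6R^i_jR^j_kR^k_i+c_7R\nabla^2R+c_8\nabla_iR_{jk}\nabla^iR^{jk}.\end{aligned}\tag{2.3}$$
All curvatures are three-dimensional, and $S_{ij}$ denotes the traceless part of $R_{ij}$. We assume $\lambda>1/3$ and define $\nu=3(3\lambda-1)$.

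### 2.1 Projectable and non-projectable versions

The density of the Hamiltonian constraint is
$$\mathcal H=K_{ij}K^{ij}-\lambda K^2+V.\tag{2.4}$$
It vanishes pointwise if $N=N(t,x)$, while only its integral vanishes in the projectable version $N=N(t)$. As in [7], we compare the densities themselves.

The non-projectable action may also contain terms in $\partial_i\ln N$ [4]. These affect neither homogeneous solutions nor linear tensor modes, and the results of Sections 5–8 hold in their presence.

### 2.2 Bianchi IX backgrounds

Let $\omega^i$ be the standard left-invariant coframe of the unit three-sphere, and consider [14]
$$\gamma=\sum_ie^{2\alpha+2\beta_i}\,\omega^i\otimes\omega^i,\qquad\sum_i\beta_i=0,\qquad N=N(t),\qquad N^i=0.\tag{2.5}$$
These are exactly the fields invariant under left translations and under right translations by the quaternions $\pm1,\pm i,\pm j,\pm k$. This group is compact, so solutions of the reduced action solve the full theory [15].

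We regard $\beta$ as a vector in a Euclidean plane, with gradient $D$ and determinant $\wedge$, and we write $q=(\alpha,\beta)$. The potential becomes
$$V=2\Lambda+e^{-2\alpha}W(\beta)+\sum_{j\ge3}e^{-j\alpha}V_j(\beta),\qquad W=2\sum_ie^{4\beta_i}-4\sum_ie^{-2\beta_i},\tag{2.6}$$
where $e^{-2\alpha}W=-R$. For (2.3) only $V_4$ and $V_6$ occur. The reduced Lagrangian is
$$L=\frac{\pi^2}{\kappa}e^{3\alpha}\left[\frac{|\dot\beta|^2-\nu\dot\alpha^2}{N}-NV\right].\tag{2.7}$$
We use the time $\tau$ for which $N=e^{3\alpha}$, and denote its derivatives by primes. With $U=e^{6\alpha}V$, the field equations read
$$2\beta''=-DU,\qquad2\nu\alpha''=\partial_\alpha U,\qquad\nu\alpha'^2=|\beta'|^2+U.\tag{2.8}$$

## 3 Gravity's Rainbow

The rainbow metric associated with (2.1) is given by
$$\hat N=\frac N{g_1},\qquad\hat N^i=N^i,\qquad\hat\gamma_{ij}=\frac{\gamma_{ij}}{g_2^2},\tag{3.1}$$
with smooth positive $g_1,g_2$. It must satisfy the field equations of (2.2) with an unrestricted lapse, a kinetic coupling $\hat\lambda>1/3$ and the potential $2\hat\Lambda-\hat R$. We call these the rainbow equations. For $\hat\lambda=1$ they are the Einstein equations, while [7] takes $\hat\lambda=\lambda$. We set $\hat\nu=3(3\hat\lambda-1)$. The rainbow constraint is
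$$\hat{\mathcal H}=\hat K_{ij}\hat K^{ij}-\hat\lambda\hat K^2+2\hat\Lambda-\hat R.\tag{3.2}$$
For closed FLRW metrics, with $\hat\lambda=\lambda$ and $\hat\Lambda=\Lambda$, the equality $\hat{\mathcal H}=\mathcal H$ for all $\dot a$ gives
$$g_1^2\left(1-a\,\partial_a\ln g_2\right)^2=1,\qquad\frac{6g_2^2}{a^2}=2\Lambda-V.\tag{3.3}$$
This is the correspondence of [7].

On the backgrounds (2.5), homogeneous rainbow functions leave $\beta$ unchanged and replace $\alpha$ by $\hat\alpha=\alpha-\ln g_2$. We define
$$M=\frac{g_1}{g_2^3},\qquad b=\frac{M'}M,\qquad Y=\frac{e^{4\hat\alpha}}{M^2}.\tag{3.4}$$
The rainbow equations are (2.8) for the hatted quantities, with $d/d\hat\tau=M\,d/d\tau$. They take the form
$$2\beta''+2b\beta'=-Y\,DW,\tag{3.5}$$
$$\ell\equiv\hat\nu\hat\alpha'^2-|\beta'|^2-YW=2\hat\Lambda e^{6\hat\alpha}/M^2,\tag{3.6}$$
$$\hat\nu\left(\hat\alpha''+b\hat\alpha'-3\hat\alpha'^2\right)+3|\beta'|^2+YW=0.\tag{3.7}$$
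In the last equation we eliminated $\hat\Lambda$ by means of (3.6).

The two theories already agree on Bianchi IX metrics, with $g_1=g_2=1$ and $\hat\Lambda=\Lambda$, when
$$\lambda=\hat\lambda,\qquad c_2=c_3=c_4=c_5=c_6=c_8=0.\tag{3.8}$$
We refer to (3.8) as the trivial case.

## 4 Correspondence of the Hamiltonian constraints for arbitrary metrics

### 4.1 The rainbow functions

It was suggested in [7] that a general correspondence may require rainbow functions containing further curvature invariants. We allow considerably more. Let $g_1$ be any positive functional of $\gamma$, and let $\hat\gamma=\Phi[\gamma]$ be any differentiable map of metrics that commutes with diffeomorphisms. The map may be non-local and need not be a rescaling.

We work on a closed connected three-manifold, in a connected open set of metrics. The low-energy limit is the requirement that $g_1\to1$ and $\gamma^{-1}\hat\gamma\to\mathbb 1$ when a metric in this set is dilated to infinite size, which we assume can be done within the set.

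Let $J$ be the derivative of $\Phi$ at $\gamma$. Covariance gives
$$J(\mathcal L_\xi\gamma)=\mathcal L_\xi\hat\gamma,\qquad\hat K=g_1\,JK,\tag{4.1}$$
where $K$ stands here for the whole tensor field. We say that the constraints correspond if, for every $\gamma$ and every point $x$, the densities $\mathcal H(x)$ and $\hat{\mathcal H}(x)$ vanish for the same fields $K_{ij}$.

We first show that corresponding constraints are proportional. Fix $\gamma$ and $x$, and write $K_{ij}=u\gamma_{ij}+w_{ij}$, with $u$ a number and $w$ traceless at $x$. Then
$$\mathcal H(x)=-\nu u^2+P(w),\qquad\hat{\mathcal H}(x)=-\chi\nu u^2+u\,l(w)+\hat P(w),$$
where $P=(w_{ij}w^{ij}+V)(x)$, $\chi$ is a number, $l$ is linear and $\hat P$ has degree at most two.

Wherever $P>0$, the second expression must vanish at both roots $u=\pm\sqrt{P/\nu}$. This gives $l=0$ and $\hat P=\chi P$ there. Both are polynomial identities, and every $w$ lies on a line along which $P\to+\infty$, so they hold for all $w$. Thus $\hat{\mathcal H}(x)=\chi\mathcal H(x)$, and $\chi\ne0$ because the zero sets agree.

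Let $G$ and $\hat G$ be the two non-degenerate kinetic forms at $x$. The quadratic part of this identity reads
$$g_1^2\,\hat G\big((Jv)(x),(Jw)(x)\big)=\chi\,G\big(v(x),w(x)\big)\tag{4.2}$$
for all symmetric tensor fields $v,w$. The right-hand side has rank six, so $w\mapsto(Jw)(x)$ is surjective. If $v(x)=0$, then $(Jv)(x)$ is orthogonal to every tensor. Hence
$$v(x)=0\quad\Longrightarrow\quad(Jv)(x)=0.\tag{4.3}$$

We apply (4.3) to $v=\mathcal L_\xi\gamma$ and use (4.1). Taking $\xi(x)=0$ with $\nabla_i\xi_j(x)$ antisymmetric shows that $\hat\gamma(x)$ is rotation invariant, so $\hat\gamma=\varpi\gamma$ for a scalar $\varpi$. Taking $\xi(x)$ arbitrary with $\nabla_i\xi_j(x)=0$ shows that $\varpi$ is constant in space.

It follows that $Jv=\varpi v+(\delta_v\varpi)\gamma$, where $\delta_v\varpi$ is a number. By (4.3) this number is zero whenever $v$ vanishes somewhere, and every $v$ is a sum of two such fields. Therefore $\varpi$ is independent of the metric, and the low-energy limit sets $\varpi=1$.

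Equation (4.2) now gives $\hat\lambda=\lambda$ and $\chi=g_1^2$. The remaining terms give $g_1^2V=2\hat\Lambda-R$, whose low-energy limit is $\hat\Lambda=\Lambda$. These conditions are clearly also sufficient.

Hence, *the constraints correspond for arbitrary metrics if and only if $\hat\lambda=\lambda$, $\hat\Lambda=\Lambda$ and*
$$\hat\gamma=\gamma,\qquad g_1^2\,V=2\Lambda-R.\tag{4.4}$$

For $\Lambda\ne0$ and any couplings, (4.4) has a solution on all metrics whose curvature invariants are sufficiently small. Note that it requires $g_2=1$. The functions (3.3) therefore have no extension to arbitrary metrics, unless they are trivial.

### 4.2 The allowed couplings

For (4.4) to hold on all metrics, $V$ must vanish wherever $R=2\Lambda$. At a point we may prescribe $R_{ij}$ freely. Terms of third order in the coordinates then vary $\nabla_iR_{jk}$ at fixed $R_{ij}$, and terms of fourth order vary $\nabla^2R$ at fixed $R_{ij}$ and $\nabla_iR_{jk}$. Moreover, $S_{ij}S^{ij}$ and $S^i_jS^j_kS^k_i$ are independent.

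With $\bar c=c_2+2\Lambda c_4$ and $c_*=c_4+c_5/3$, we thus find
$$c_6=c_8=0,\qquad c_3=-2\Lambda c_5,\qquad\Lambda\bar c=\Lambda c_7=0.\tag{4.5}$$
The potential then factorizes as
$$V=(2\Lambda-R)\left(1-\bar cR-c_*R^2-c_5S_{ij}S^{ij}-c_7\nabla^2R\right).$$
The second factor is $g_1^{-2}$, and it is always positive precisely when
$$c_7=0,\qquad c_5\le0,\qquad\text{and either}\quad\bar c^{\,2}+4c_*<0\quad\text{or}\quad\bar c=c_*=0.\tag{4.6}$$

Therefore, *the constraints correspond on the space of all metrics if and only if (4.5) and (4.6) hold.* Since $c_8=0$, none of these theories has the sixth-order graviton dispersion relation on which the renormalizability argument of [2] rests.

### 4.3 The truncated action

For spherical symmetry, [7] discards the derivatives of the rainbow functions. If we do so in the action, with $\hat\Lambda=\Lambda$, its integrand becomes
$$N\sqrt\gamma\left[\frac{g_1}{g_2^3}\left(K_{ij}K^{ij}-\hat\lambda K^2\right)+\frac R{g_1g_2}-\frac{2\Lambda}{g_1g_2^3}\right].$$
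For rainbow functions that depend on $\gamma$ only, this equals the HL integrand if and only if
$$\hat\lambda=\lambda,\qquad g_1=g_2^3,\qquad2\Lambda y^3-Ry^2=V,\qquad y\equiv g_2^{-2}.\tag{4.7}$$

Let $\Lambda>0$. By minimizing the cubic, we see that a positive root exists exactly when $V>0$ at points with $R\le0$, and $V\ge-R^3/(27\Lambda^2)$ at points with $R>0$. Where the inequalities are strict, the largest root is simple, hence smooth, and it equals one on flat space.

The strict inequalities hold for all metrics if, for instance, $c_2>0$, $c_3,c_8\ge0$ and the other couplings vanish. Indeed, $V$ then exceeds the value of the cubic at $y=1$ whenever $R\neq0$, and it is positive when $R=0$.

Hence, *the truncated action reproduces HL gravity for arbitrary metrics wherever (4.7) is solvable, and this includes theories with $c_8>0$.* This is, however, only a rewriting of the HL action. As Section 6 shows, the resulting metric (3.1) does not solve the rainbow equations.

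## 5 The WDW equations in Bianchi IX backgrounds

Following [7], the previous section compared the constraints as functions of the velocities. We now compare the quantum operators. From (2.7) we obtain
$$\mathcal W=\frac1\nu\,\partial_\alpha^2-D^2+\mathcal P+\frac{4\pi^4}{\kappa^2}U,\tag{5.1}$$
where the factor ordering $\mathcal P$ is any operator of order at most one with constant coefficients. The rainbow operator $\hat{\mathcal W}$ has the same form in the variables $\hat q$, with $\hat\nu$, its own ordering, and $\hat U=2\hat\Lambda e^{6\hat\alpha}+e^{4\hat\alpha}W(\hat\beta)$.

A covariant deformation preserves the symmetries of (2.5), so it induces a map $\hat q=\Phi(q)$. We let $\Phi$ be any smooth map, thereby including direction-dependent rainbow functions. Its domain is connected and open, and it contains all large $\alpha$ for each $\beta$ in some open set. The low-energy limit is $\Phi(q)-q\to0$ as $\alpha\to\infty$ along these half-lines.

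The WDW equations are equivalent if there are nowhere vanishing smooth functions $A,B$ such that
$$\mathcal W\left(A\;\Psi\circ\Phi\right)=B\;(\hat{\mathcal W}\Psi)\circ\Phi\qquad\text{for all }\Psi.\tag{5.2}$$
The second-order terms in (5.2) state that $\Phi$ is conformal between the flat Lorentzian metrics $-\nu\,d\alpha^2+|d\beta|^2$ and $-\hat\nu\,d\hat\alpha^2+|d\hat\beta|^2$. By Liouville's theorem, a smooth conformal map on a connected open subset of a flat space of dimension at least three, and of any signature, is a Möbius transformation [16]. Placing the origin in the domain, we have
$$\Phi(q)=\Phi(0)+\mathsf L\,\frac{q+\langle q,q\rangle k}{1+2\langle k,q\rangle+\langle k,k\rangle\langle q,q\rangle},$$
where $\mathsf L$ is linear and conformal and $k$ is a constant vector.

Let $\alpha\to\infty$. If $\langle k,k\rangle\ne0$, then $\Phi$ stays bounded. If $k$ is null and non-zero, then $\Phi/\alpha$ tends to a null vector. Both contradict the low-energy limit, which requires $\Phi/\alpha$ to tend to the timelike vector $\partial_{\hat\alpha}$. Thus $\Phi$ is affine, and the same limit makes it the identity.

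The second-order terms now give $\hat\nu=\nu$ and $B=A$. The first-order terms show that $dA/A$ has constant components. The remaining terms then show that $U-\hat U$ is constant, so $V_4=0$ and $V_6$ is constant. By Appendix A this implies (3.8).

Hence, *outside the trivial case the two WDW equations are inequivalent, for every such deformation and ordering.* This includes the non-trivial theories of Section 4.2.

## 6 Correspondence of the solutions

We now turn to a weaker requirement. Given one HL solution, we ask whether some $g_1,g_2$ and some constant $\hat\Lambda$ make (3.1) solve the rainbow equations. All three may depend on the solution in any way, and no low-energy limit is imposed.

### 6.1 Homogeneous rainbow functions

Any rule that constructs $g_1,g_2$ from a solution, without extra structure, assigns homogeneous functions to a homogeneous solution. We begin with this case, and allow any finite sum (2.6) with real-analytic $V_j$. The idea of recovering scale and time from the curve $\beta(\tau)$ is familiar from shape dynamics [17].

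Combining (2.8) and (3.5) gives
$$DU=Y\,DW+2b\beta'.\tag{6.1}$$
Wherever $\beta'\wedge DW$ and $\beta'\wedge DU$ are non-zero, this equation and (3.4) determine
$$Y=\frac{\beta'\wedge DU}{\beta'\wedge DW},\qquad2b=\frac{DU\wedge DW}{\beta'\wedge DW},\qquad\hat\alpha'=\frac{Y'}{4Y}+\frac b2.\tag{6.2}$$
Differentiating (3.6) yields the necessary condition
$$\mathcal O\equiv\ell'-(6\hat\alpha'-2b)\,\ell=0.\tag{6.3}$$

After eliminating accelerations with (2.8), $\mathcal O$ is a function of $(q,q')$. Multiplying it by sufficiently high powers of $\beta'\wedge DW$ and $\beta'\wedge DU$ gives an everywhere analytic function $Z$, which also vanishes where either factor does. If a solution admits rainbow functions on some time interval, then $Z=0$ there, and by analyticity along the whole solution.

The expanding part of the constraint surface is the connected set $|\beta'|^2>-U(q)$, and the contracting part is its time reverse. It therefore suffices to determine when $\mathcal O$ vanishes identically on the expanding part. Suppose that it does.

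Put $\beta'=pT$ with $|T|=1$, and let $p\to\infty$ at fixed $q$. Then $\alpha'/p\to\zeta\equiv\nu^{-1/2}$. The functions $Y$ and $b$ have degrees $0$ and $-1$ in the velocities. In a time derivative, the term $q'\cdot\partial_q$ raises the degree by one, while the acceleration term lowers it by one.

With $\partial=\zeta\partial_\alpha+\partial_T$, $\partial_T=T\cdot D$ and $h=\partial Y/4Y$, we therefore obtain
$$0=\lim_{p\to\infty}p^{-3}\mathcal O=2h\left[\hat\nu\left(\partial h-3h^2\right)+3\right].\tag{6.4}$$
Where $T\wedge DW\ne0$, Eq. (2.6) gives
$$Y=e^{4\alpha}\Big[1+\sum_{j\ge3}e^{-(j-2)\alpha}z_j\Big],\qquad z_j=\frac{T\wedge DV_j}{T\wedge DW}.$$
As $\alpha\to\infty$ we have $h\to\zeta$ and $\partial h\to0$, so (6.4) requires $\hat\nu=\nu$.

Assume that some $V_j$ is not constant. Take the smallest such $j$, and set $r=j-2$ and $z=z_j$. Then $h=\zeta+\frac14\partial(e^{-r\alpha}z)+O(e^{-(r+1)\alpha})$. At order $e^{-r\alpha}$, Eq. (6.4) becomes $(\partial-6\zeta)\,\partial(e^{-r\alpha}z)=0$, that is
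$$\partial_T^2z-(2r+6)\zeta\,\partial_Tz+r(r+6)\zeta^2z=0.\tag{6.5}$$
Under $T\to-T$ the function $z$ is unchanged, and only the middle term changes sign. Thus $\partial_Tz=0$, and then (6.5) gives $z=0$. Since $T$ is arbitrary, $DV_j=0$, contrary to our assumption.

All the $V_j$ are therefore constant. In that case (6.2) gives $Y=e^{4\alpha}$, $b=0$ and $\hat\alpha'=\alpha'$. Hence $\ell=U-e^{4\alpha}W$ and
$$\mathcal O=-\alpha'\sum_{j\ge3}j\,V_j\,e^{(6-j)\alpha},$$
which vanishes identically only if every $V_j$ is zero.

Hence, *unless $\hat\lambda=\lambda$ and all $V_j$ vanish, almost every Bianchi IX solution admits no homogeneous rainbow functions on any time interval.* The exceptional initial data lie in a proper analytic subset of the constraint surface, which is nowhere dense and has measure zero. For the potential (2.3) the excluded case is exactly (3.8). The argument also covers potentials of any higher order.

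In the projectable theory on a space with several components, the global constraint leaves a dust-like integration constant in each of them [18]. This amounts to a constant $V_3\ne0$. For those solutions the conclusion holds for all couplings, including (3.8).

### 6.2 Arbitrary rainbow functions

Inhomogeneous rainbow functions could in principle evade this result. We exclude them for the potential (2.3) by considering the solutions with
$$\beta'(0)=0,\qquad q(0)\in\mathcal D\equiv\{R<0,\ V>0\}.\tag{6.6}$$
The constraint fixes $\alpha'(0)$ up to sign. For $\Lambda\ge0$ the open set $\mathcal D$ contains metrics of arbitrarily small curvature, since we may take $W>0$ and $\alpha$ large.

Let $g_1(\tau,x)$ and $g_2(\tau,x)$ be any smooth positive functions on a neighbourhood of the initial three-sphere, such that the rainbow equations hold. In Appendix B we prove that all their Taylor coefficients at $\tau=0$ are constant in space. Consequently (3.5)–(3.7) and (6.1) hold to all orders in $\tau$.

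Let $\mathcal G\subset\mathcal D$ be the set of initial points for which such functions exist. Suppose that $\mathcal G$ is not contained in the zero set of any non-trivial analytic function of $q$. An analytic identity valid on $\mathcal G$ is then valid everywhere, even if we first remove such a zero set from $\mathcal G$.

At $\tau=0$, Eq. (6.1) gives $DU\wedge DW=0$. This must hold identically, so by Appendix A
$$c_3=c_5=c_6=c_8=0.\tag{6.7}$$
Thus $V=F(\rho)$, where $\rho=-R$ and $F=2\Lambda+\rho+c_2\rho^2-c_4\rho^3$. Equation (6.1) becomes
$$\left(e^{4\alpha}F_\rho-Y\right)DW=2b\beta'.\tag{6.8}$$

Since $\beta''$ is parallel to $DW$, and $\beta'=-\frac12Y(0)\,DW\,\tau+O(\tau^2)$, we have
$$(\beta'\wedge DW)'=\tfrac18Y(0)^2\,\big(DW\wedge D|DW|^2\big)\,\tau^2+O(\tau^3).$$
The bracket is not identically zero (Appendix A), and we remove its zero set. Equation (6.8) then gives $b=0$ and $Y=e^{4\alpha}F_\rho>0$ to all orders. By (3.4),
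$$\hat\alpha=\phi+\text{const},\qquad\phi\equiv\alpha+\tfrac14\ln F_\rho.$$

At $\tau=0$, Eqs. (2.8) and the identity $|D\rho|^2=4S_{ij}S^{ij}$ of Appendix A give
$$\nu\alpha'^2=e^{6\alpha}F,\qquad\nu\alpha''=e^{6\alpha}(3F-\rho F_\rho),\qquad D\phi\cdot\beta''=-\tfrac12e^{6\alpha}F_{\rho\rho}S_{ij}S^{ij}.$$
Inserting these in (3.7), we find
$$\frac{\hat\nu}2F_{\rho\rho}\,S_{ij}S^{ij}=\frac{\hat\nu}\nu\Big[(\phi_{\alpha\alpha}-3\phi_\alpha^2)F+\phi_\alpha(3F-\rho F_\rho)\Big]+\rho F_\rho.\tag{6.9}$$
Since $\partial_\alpha\rho=-2\rho$, the right-hand side is a rational function of $\rho$ alone. After clearing denominators, (6.9) must hold identically. But $S_{ij}S^{ij}$ and $\rho$ are functionally independent, so $F_{\rho\rho}=0$. Then (6.9) reduces to $\rho(1-\hat\nu/\nu)=0$, and we are in the trivial case.

Hence, *outside the trivial case (3.8), for almost every initial point in $\mathcal D$ there are no smooth rainbow functions, and no $\hat\Lambda$, that map the HL solution (6.6) to a solution of the rainbow equations near its initial slice.* This disproves the general correspondence.

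For homogeneous rainbow functions, the step leading to (6.7) uses only that $\beta''$ is parallel to $DW$ when $\beta'=0$. This remains true if we allow time-dependent Newton and cosmological constants, add a comoving perfect fluid, or discard the derivatives of $g_1,g_2$ from the field equations. Each of these variants can therefore reproduce only potentials that reduce to a function of $R$ on Bianchi IX metrics. This explains the appearance of three-dimensional $f(R)$ theories in [7].

## 7 Correspondence in spherically symmetric backgrounds

We now show why no obstruction appears in spherical symmetry. We take $\hat\lambda=1$, keep all derivatives, and allow time dependence. Away from the centre, a foliation-preserving change of the radial coordinate locally removes the shift, so that
$$ds^2=-N^2dt^2+\varrho^2\left(L^2dx^2+d\Omega_2^2\right),\tag{7.1}$$
where $N,\varrho,L$ depend on $(t,x)$. The shear of the slices is proportional to $\partial_tL$.

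We look for $n>0$ such that $-n^2dt^2+L^2dx^2$ has scalar curvature $-2$. This condition reads
$$\partial_x\left(\frac{\partial_xn}L\right)-\partial_t\left(\frac{\partial_tL}n\right)=nL.\tag{7.2}$$
It has a local positive solution in each of the following cases.

1. If $\partial_tL\equiv0$, we take $n=\exp\int L\,dx$. This covers both examples of [7].
2. If $L$ is analytic, we solve (7.2) for $\partial_x^2n$ and apply the Cauchy-Kovalevskaya theorem, with $n=1$ and $\partial_xn=0$ on a line of constant $x$.
3. If $L$ is smooth and $\partial_tL\ne0$ at the point considered, Eq. (7.2) is quasilinear and strictly parabolic in one of the two time directions, as in Bartnik's construction [19]. We extend $L$ periodically in $x$, keeping $\partial_tL\ne0$, and start from $n=1$. A smooth positive solution exists for a short time, uniformly in the starting time [20]. Starting sufficiently close to the given point, we cover a neighbourhood of it.

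The two-dimensional metric is then locally anti-de Sitter, so it can be written as $(-dT^2+dr^2)/r^2$ with $r>0$. Therefore $r^2(-n^2dt^2+L^2dx^2+d\Omega_2^2)$ is flat.

Multiplying it by $\Theta^2$, with $\Theta=[1+\hat\Lambda(r^2-T^2)/12]^{-1}$, gives the constant-curvature solution of the Einstein equations with cosmological constant $\hat\Lambda$. We can ensure $\Theta>0$ by rescaling $(T,r)$. This metric has the form (3.1) with
$$g_1=\frac N{\Theta\,r\,n},\qquad g_2=\frac\varrho{\Theta\,r}.\tag{7.3}$$

Hence, *in cases 1–3 every spherically symmetric metric, static or not, is locally related by exact rainbow functions to an Einstein space, for any $\hat\Lambda$.* This is akin to the flat deformation theorem [21], except that here the direction of the deformation is fixed by the foliation.

The result applies in particular to HL solutions, for all couplings. However, we never used the HL equations, so the existence of rainbow functions in this sector is a consequence of the symmetry alone.

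## 8 Correspondence at the perturbation level

Finally, we take $\hat\lambda=1$ and consider linear perturbations, with non-zero wavenumbers, of the flat HL background $a=e^{Ht}$, where $\nu H^2=2\Lambda\ge0$. We write $g_{1,2}=\bar g_{1,2}(t)+\delta g_{1,2}(t,x)$. Both terms may depend on the perturbation, and in particular on its wavenumber. We require the rainbow equations at zeroth and first order.

Scalar modes can always be matched. Take $\bar g_{1,2}=1$ and $\hat\Lambda=3H^2$. The rainbow functions shift the two Bardeen potentials [22] to $\Phi_B-\delta g_1$ and $\Psi_B+\delta g_2$. We can set both to zero, which makes the scalar part of the rainbow metric pure gauge. Thus the scalar graviton is absorbed completely. Vector modes are pure gauge in both theories, by the momentum constraint.

Tensor modes are unaffected by $\delta g_{1,2}$. With $d\tau=dt/a^3$, the HL equation for an amplitude $h$ of wavenumber $k$ is [3]
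$$h''+Qh=0,\qquad Q=k^2a^4+c_3k^4a^2+c_8k^6.\tag{8.1}$$
The rainbow equation is
$$M(Mh')'+k^2\hat a^4h=0,\qquad M=\bar g_1/\bar g_2^3,\qquad\hat a=a/\bar g_2.\tag{8.2}$$
If $c_3=c_8=0$, these agree for $\bar g_{1,2}=1$, and all perturbations correspond.

Conversely, consider a travelling wave, meaning that the real and imaginary parts of $h$ are independent solutions. The two equations must then coincide, so $M$ is constant and $k^2\hat a^4=M^2Q$. These are the rescalings used in [10], but we must also impose the background equation. It states that the rainbow Hubble rate is constant, and hence that $\hat a^{-3}$ is an affine function of $\tau$.

For $\Lambda>0$, the function $a^{-3}$ is itself affine in $\tau$ and non-constant. We thus obtain
$$Q^3\,(Aa^3+B)^4=a^{12}$$
for some constants $A,B$. This is a polynomial identity in $a$, so $Q$ has no non-zero complex root. Therefore $c_3=c_8=0$.

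For $\Lambda=0$ the function $Q$ is constant, and the conditions reduce to constant $\bar g_{1,2}$ with
$$\bar g_2^2/\bar g_1^2=1+c_3k^2+c_8k^4.$$
This is the usual rainbow form of a modified dispersion relation [5, 9]. It can be satisfied for one travelling wave, but not for a superposition of two with different phase velocities.

Hence, *all linear perturbations correspond if and only if $c_3=c_8=0$. On de Sitter space, if this condition fails, not even a single travelling gravitational wave can be matched.*

## 9 Conclusions

We have examined the two questions left open in [7]. The Hamiltonian constraints of GRw and HL gravity can be matched for arbitrary metrics, by the unique choice (4.4), and on all metrics precisely for the couplings (4.5)–(4.6). The truncated actions can be matched as well.

The exact theories are nevertheless inequivalent. Outside the trivial case their Bianchi IX WDW operators differ, almost no Bianchi IX solution admits homogeneous rainbow functions, and almost none of the solutions (6.6) admits any rainbow functions at all.

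The reason is that rainbow functions change the local clock and the local scale, but not the sequence of conformal three-geometries. They suffice for spherical symmetry and for scalar perturbations, where that sequence carries no gravitational waves. They fail once its tensorial part evolves according to a different law.

Our statements have two limitations. The construction of Section 7 is local. Moreover, homogeneous metrics do not detect $c_7$ or the terms in $\partial_i\ln N$. Although $c_7\neq0$ is excluded by (4.6), we have not decided whether all solutions correspond on a connected space when these are the only corrections and $\lambda=\hat\lambda$. Such theories have a relativistic graviton dispersion relation, so every theory with Lifshitz scaling in the tensor sector is covered.

## Appendix A: Curvature of Bianchi IX metrics

Let $e_i$ be the orthonormal frame of (2.5), and define $\mu_i$ by $\mu_2+\mu_3=2e^{2\beta_1-\alpha}$ and cyclic permutations. Then [23]
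$$\nabla_{e_i}e_j=\mu_i\epsilon_{ijk}e_k,\qquad R_{ij}=\mathrm{diag}(2\mu_2\mu_3,\,2\mu_3\mu_1,\,2\mu_1\mu_2).\tag{A.1}$$
It follows that diagonal left-invariant tensors are divergence-free, and that $\nabla_iR_{jk}\nabla^iR^{jk}=8\sum_{\rm cyc}\mu_1^4(\mu_2-\mu_3)^2$. Differentiating (2.6) shows that $D\rho$ has components $2S^i_i$ (no sum), so $|D\rho|^2=4S_{ij}S^{ij}$.

The elementary symmetric polynomials $s_1,s_2,s_3$ of the $\mu_i$ are local coordinates on minisuperspace wherever the $\mu_i$ are distinct. In terms of them,
$$\begin{aligned}&8e^{-3\alpha}=s_1s_2-s_3,\qquad R=2s_2,\qquad R_{ij}R^{ij}=4(s_2^2-2s_1s_3),\\&R^i_jR^j_kR^k_i=8(s_2^3-3s_1s_2s_3+3s_3^2),\\&\nabla_iR_{jk}\nabla^iR^{jk}=8(s_1^2s_2^2-2s_2^3-4s_1^3s_3+10s_1s_2s_3-9s_3^2).\end{aligned}$$
The vector field $X=\partial_{s_1}+s_2\partial_{s_3}$ annihilates $\alpha$ and $R$. Thus $Df\wedge DW\equiv0$ if and only if $Xf\equiv0$. We find
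$$\begin{aligned}XV={}&-8(c_3+2c_5s_2)(s_3+s_1s_2)+24c_6s_2(s_3-s_1s_2)\\&+32c_8(3s_1s_2^2-3s_1^2s_3-2s_2s_3-s_1^3s_2).\end{aligned}$$
The monomials $s_3$ and $s_1^3s_2$ show that $XV\equiv0$ requires $c_3=c_8=0$. The monomials $s_2s_3$ and $s_1s_2^2$ then require $c_5=c_6=0$.

If $V_4$ and $V_6$ are constant, then $XV\equiv0$, so $V_4=c_2W^2$ and $V_6=-c_4W^3$. This forces $c_2=c_4=0$ as well.

Lastly, $X(S_{ij}S^{ij})=-8(s_3+s_1s_2)\not\equiv0$. Hence $S_{ij}S^{ij}$ and $R$ are functionally independent, and $DW\wedge D|DW|^2\not\equiv0$.

## Appendix B: Rainbow functions near a shear-free slice

We first show that, on a metric (2.5) with $R<0$, a function $f$ whose Hessian is diagonal in the frame $e_i$ is constant. All $\mu_i$ are non-zero, because $\mu_1=0$ would imply $\mu_2,\mu_3>0$ and hence $R>0$.

Write $f_i=e_if$ and $d_i=e_if_i$ (no sum). By (A.1) the hypothesis is $e_if_j=\mu_i\epsilon_{ijk}f_k$ for $i\ne j$. Applying $[e_2,e_3]=(\mu_2+\mu_3)e_1$ to $f_1$ gives $\mu_3d_2+\mu_2d_3=(\mu_2+\mu_3)d_1$. Together with its cyclic permutations, this says
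$$\mu_1(d_2-d_3)=\mu_2(d_3-d_1)=\mu_3(d_1-d_2)\equiv C.$$
Dividing by the $\mu_i$ and summing gives $Cs_2/s_3=0$, so $C=0$. Thus $\nabla_i\nabla_jf=\psi\gamma_{ij}$ for some function $\psi$.

The Ricci identity yields $2\nabla_i\psi=-R_{ij}\nabla^jf$, whose divergence is $2\nabla^2\psi=-R\psi$. Hence $2\int|\nabla\psi|^2=R\int\psi^2$, which forces $\psi=0$. The function $f$ is then harmonic on a closed manifold, so it is constant.

Now take a solution (6.6), and write $\hat\gamma=e^{2\sigma}\gamma$, with arbitrary smooth $\hat N(\tau,x)>0$ and $\sigma(\tau,x)$. Then
$$\hat K^i_j=-\hat N^{-1}\,\mathrm{diag}(\alpha'+\sigma'+\beta_i').$$
Since this is diagonal, the momentum constraint and the off-diagonal evolution equations read
$$\left(\hat\lambda-\tfrac13\right)e_i\hat K=-\hat N^{-1}\beta_i'\;e_i(3\sigma-\ln\hat N)\qquad(\text{no sum}),\tag{B.1}$$
$$\hat\nabla_i\hat\nabla_j\hat N=\hat N\hat R_{ij}\qquad(i\ne j).\tag{B.2}$$

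At $\tau=0$, Eq. (B.1) makes $\hat K$ constant in space. The Hamiltonian constraint then makes
$$\hat R=e^{-2\sigma}\left(R-4\nabla^2\sigma-2|\nabla\sigma|^2\right)$$
constant too. Evaluating it at the extrema of $\sigma$ gives
$$\hat Re^{2\sigma_{\min}}\le R\le\hat Re^{2\sigma_{\max}}.$$
The first inequality shows that $\hat R<0$, and the two together give $\sigma_{\max}\le\sigma_{\min}$. Thus $\sigma$ is constant on the initial slice.

We proceed by induction, denoting the spatial differential by $d$. Assume that $d\sigma=O(\tau^{m+1})$ and $d\hat N=O(\tau^m)$, which we have just shown for $m=0$.

The off-diagonal part of $\hat R_{ij}$ is then $O(\tau^{m+1})$. At order $\tau^m$, Eq. (B.2) says that the $m$-th Taylor coefficient of $\hat N$ has a diagonal Hessian on the initial slice. That coefficient is therefore constant, and $d\hat N=O(\tau^{m+1})$.

Equation (B.1) now gives $d\hat K=O(\tau^{m+1})$. Since $\hat K=-3(\alpha'+\sigma')/\hat N$, we obtain $d\sigma'=O(\tau^{m+1})$, and hence $d\sigma=O(\tau^{m+2})$. This completes the induction, so all Taylor coefficients of $g_1$ and $g_2$ at $\tau=0$ are constant in space.
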